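\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bO}{\mathbf O}
\newcommand{\bT}{\mathbf T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\textbf{Minimax Inverse Probability Weighted Estimators of Vaccine Effects\\
under Partial Interference and Censoring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: In vaccine studies, individuals in the same group may affect one another's outcomes and may also tend to be censored together. Chakladar et al.\ (2019) proposed inverse probability of censoring weighted (IPCW) estimators of vaccine effects for this setting. This paper determines the optimal weights. They solve a load balancing problem and depend on the whole set of group members who remain under follow-up. Let $V$ be their total within a group. For every number $m$ of groups and every joint distribution of treatment and censoring, the resulting estimator is minimax among unbiased estimators, with maximum variance exactly $E(V^2)/(4m)$. For IPCW and augmented IPCW estimators this variance can be larger by an arbitrary factor. The minimax rate is $m^{-1/2}$ if and only if $E(V^2)<\infty$, and no other condition on the weights is needed for asymptotic normality when they are estimated from regular parametric models. Without moment conditions or a bound on group size, the minimax rate is found, and a simultaneous confidence band is given that has finite sample coverage with estimated weights. Its width is of optimal order, and has the optimal constant as the confidence level tends to one.

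\section{Introduction}

Vaccinating one person can change the risk of disease in others. When this interference is confined to known groups (Sobel 2006), direct, indirect, total and overall effects can be defined (Hudgens and Halloran 2008) and estimated by inverse probability weighting (Tchetgen Tchetgen and VanderWeele 2012). Chakladar et al.\ (2019) extended these estimators to right censored outcomes. They proved unbiasedness with known weights, and used M-estimation to obtain asymptotic normality under a mixed effects treatment model and a frailty censoring model.

Efficiency theory for uncensored outcomes was developed by Park and Kang (2022). For censored outcomes, Lee et al.\ (2024) proposed augmented IPCW estimators that are multiply robust and asymptotically Normal at rate $m^{-1/2}$. Like the original estimators, these correct for censoring one individual at a time. In cluster randomized trials, Fang, Zhao and Li (2026) and Fang and Li (2026) note that such corrections need not be efficient. These results do not identify the best weights. They also do not cover few groups, or weights so variable that the rate $m^{-1/2}$ is out of reach.

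Here the minimax weights are found for arbitrary dependence among the censoring times in a group. The main step is a least favorable model in which the outcomes of a group form a Markov chain, ordered by the dual variables of a load balancing problem. In that model all the information in a group is carried by one individual. This yields the exact minimax variance, a necessary and sufficient condition for the rate $m^{-1/2}$, and sharp bounds on the length of confidence intervals.

Several ideas come from other settings. The load balancing problem and its optimality conditions are classical (Fujishige 1980; Hajek 1990). For finite populations, Chen, Valiant and Valiant (2020) computed weights that depend on the whole sample and are within a factor $\pi/2$ of the best such weights. Aronow and Lopatto (2026) proved minimax properties of the Horvitz--Thompson estimator with centered outcomes. Without censoring or groups, Khan and Tamer (2010) showed that poor overlap can slow convergence, and Ma et al.\ (2022) found the minimax risk for bandits up to constants. Finite sample bands with known importance weights are given by Huang et al.\ (2021), Waudby-Smith et al.\ (2022) and Hultberg, Zachariah and Ribeiro (2026). The band below combines exponential inequalities of the kind used by Juditsky and Nemirovski (2009) and Catoni (2012) with the split likelihood ratio of Wasserman, Ramdas and Balakrishnan (2020).

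Section 2 presents the estimators and theorems. Section 3 compares them analytically with earlier methods, and Section 4 discusses limitations. Proofs are in the Appendix.

\section{Methods}

\subsection{Estimands}

The data are $m$ i.i.d.\ groups; the group index $i$ is omitted where possible. A group has baseline covariates $\bL$, which include its size $n$, and treatment vector $\bA\in\{0,1\}^n$. The distribution of $n$ is arbitrary. Individual $j$ has potential event times $T_j(\ba)>0$, event time $T_j=T_j(\bA)$ and censoring time $C_j$. Let $X_j=\min(T_j,C_j)$ and $\Delta_j=I(T_j\le C_j)$. The observation is $\bO=(\bL,\bA,\mathbf X,\boldsymbol\Delta)$.

Fix a horizon $t>0$. For $0\le u\le t$ consider
\[
\psi(u)=E\sum_{\ba}\sum_{j=1}^n q_j(\ba)I\{T_j(\ba)\le u\}.
\]
Let $\pi(\ba,\alpha)=\prod_l\alpha^{a_l}(1-\alpha)^{1-a_l}$. The choice $q_j(\ba)=\pi(\ba,\alpha)/n$ gives the risk $\mu(u,\alpha)$ under vaccine coverage $\alpha$. The choice $q_j(\ba)=I(a_j=a)\pi(\ba_{-j},\alpha)/n$ gives the risk $\mu(u,a,\alpha)$ when one's own treatment is $a$. The direct, indirect, total and overall effects are differences of two such risks, and so also have this form. In all cases $\sum_{\ba,j}|q_j(\ba)|\le2$, and $q_0=\sum_{\ba,j}q_j(\ba)$ is the constant $1$ or $0$. Assume $Q=E\sum_{\ba,j}|q_j(\ba)|>0$, since otherwise $\psi\equiv0$. Write $\theta(u)=2\psi(u)-q_0$. An omitted time argument means $u=t$.

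\subsection{Assumptions}

Let $G_j(u)=\Pr(C_j\ge u\mid\bL,\bA)$. The following assumptions are used.
\begin{itemize}
\item[I)] No unmeasured confounding: $\bA\ind\bT(\cdot)\mid\bL$.
\item[II)] Treatment positivity: $\Pr(\bA=\ba\mid\bL)>0$ for all $\ba$.
\item[III)] Individual independent censoring: $C_j\ind T_j\mid\bL,\bA$ for each $j$.
\item[III$^*$)] Joint independent censoring: $\bC\ind\bT(\bA)\mid\bL,\bA$.
\item[IV)] Censoring positivity: $G_j(t)>0$ whenever $q_j(\bA)\ne0$.
\end{itemize}
Chakladar et al.\ state III, while the factorization that justifies their joint frailty likelihood uses III$^*$. Sections 2.3--2.5 assume I, II, III$^*$ and IV, and Section 2.6 replaces III$^*$ by III. The probabilities in II and IV need not be bounded away from zero.

Call the conditional law $D$ of $(\bA,\bC)$ given $\bL$ the \emph{design}, and that of $\bT(\cdot)$ given $\bL$ the \emph{outcome law}. Under I and III$^*$ we may take $(\bA,\bC)\ind\bT(\cdot)\mid\bL$, since this changes neither $\psi$ nor the law of $\bO$. Let $\cP$ be the model in which the covariate law and the design are fixed and the outcome law is arbitrary. Lower bounds over $\cP$ therefore apply even when the design and covariate law are known.

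\subsection{Proposed Estimator}

Let $R=\{j:C_j\ge t\}$. Call $w_j=w_j(\bL,\bA,R)\ge0$ \emph{unbiased weights} if
\begin{equation}\label{unb}
w_j=0\text{ for }j\notin R,\qquad E\{I(\bA=\ba)w_j\mid\bL\}=|q_j(\ba)|\quad\text{for all }\ba,j .
\end{equation}
With $\sgn 0=1$, put
\[
Z_j(u)=\sgn\{q_j(\bA)\}\{2\Delta_jI(X_j\le u)-1\},\qquad U(u)=\sum_jw_jZ_j(u).
\]
Since $\Delta_jI(X_j\le u)=I(T_j\le u)$ for $j\in R$, (\ref{unb}) gives $E\,U(u)=\theta(u)$. The usual inverse probability weights satisfy (\ref{unb}), and their total is
\[
W=\sum_{j\in R}\frac{|q_j(\bA)|}{\Pr(\bA\mid\bL)G_j(t)} .
\]

The proposal is to choose the solution of (\ref{unb}) whose total varies least. Fix $(\bL,\ba)$, and let $p_r=\Pr(\bA=\ba,R=r\mid\bL)$ for $r\subseteq\{1,\dots,n\}$. With $0/0=0$ and $y/0=\infty$ for $y>0$, solve
\begin{equation}\label{qp}
\text{minimize }\sum_r\frac1{p_r}\Big(\sum_{j\in r}z_{jr}\Big)^2\quad\text{subject to}\quad z_{jr}\ge0,\quad\sum_{r\ni j}z_{jr}=|q_j(\ba)|\ \text{ for all }j.
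\end{equation}
The minimum is finite by II and IV. Take the minimizer of least Euclidean norm. The \emph{balanced weights} are $w_j=z_{jR}/p_R$ for $j\in R$, and their total is denoted by
\[
V=\sum_jw_j .
\]
Thus $E(V)=E(W)=Q$ and $E(V^2)\le E(W^2)$.

The set $R$ is not fully observed. However, given $\bO$, the law of $\bC$ is the design law conditioned on $C_j=X_j$ for $\Delta_j=0$ and on $C_j\ge X_j$ for $\Delta_j=1$. This does not involve the outcome law. Hence $\hat w_j=E(w_j\mid\bO)$ can be computed from the design, as can
\[
\hat U(u)=E\{U(u)\mid\bO\}=\sum_j\hat w_jZ_j(u),\qquad
\hat\psi(u)=\frac{q_0}2+\frac1{2m}\sum_{i=1}^m\hat U_i(u).
\]

To cover designs with $E(V^2)=\infty$, define for $y\ge0$ and $s>0$
\[
g(y)=\frac{1+\sqrt{1+4y^2}}2,\qquad \kappa(y)=g(y)-1-\tfrac12\log g(y),\qquad
\rho(s)=\inf_{\lambda>0}\frac{E\kappa(\lambda V)+s}{2\lambda}.
\]
The function $\rho$ is always finite. It plays the role of the modulus of continuity of Donoho and Liu (1991).

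\begin{theorem}\label{t1}
Suppose the design is known. Then $\hat\psi(u)$ is unbiased for all $u\le t$, and the following hold whether or not $E(V^2)$ is finite.
\begin{itemize}
\item[(a)] For every $m\ge1$,
\[
\sup_{\cP}\Var(\hat\psi)=\inf_{\tilde\psi\ \mathrm{unbiased}}\ \sup_{\cP}\Var(\tilde\psi)=\frac{E(V^2)}{4m}.
\]
\item[(b)] With the infimum over all estimators, $m\inf_{\tilde\psi}\sup_{\cP}E(\tilde\psi-\psi)^2\to E(V^2)/4$.
\item[(c)] For every $m\ge1$,
\[
\rho(1/m)/7\le\inf_{\tilde\psi}\sup_{\cP}E|\tilde\psi-\psi|\le\sup_{\cP}E|\hat\psi-\psi|\le7\rho(1/m).
\]
Moreover, $\rho(1/m)=O(m^{-1/2})$ if and only if $E(V^2)<\infty$.
\end{itemize}
\end{theorem}

\subsection{Estimated Weights}

Now let the design belong to a finite dimensional model $\{D_\vartheta\}$ satisfying II and IV, such as a mixed effects treatment model combined with a frailty censoring model. Call the model \emph{regular} at the true value $\vartheta_0$ if three standard conditions hold. The law of $(\bL,\bA,\bC)$ is differentiable in quadratic mean, with score $\dot\ell$. The observed score $S=E(\dot\ell\mid\bO)$ has nonsingular covariance $\mathcal I$. The maximum likelihood estimator is asymptotically linear with influence function $\mathcal I^{-1}S$. None of these conditions involves the weights.

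Following Schick (1986), split the groups into halves, and compute $\hat U_i$ in each half from the design fitted to the other. Let $\hat\psi_{\rm cf}$ be the resulting version of $\hat\psi$.

\begin{theorem}\label{t2}
If the model is regular and $E(V^2)<\infty$ at $\vartheta_0$, then $\sqrt m(\hat\psi_{\rm cf}-\psi)$ converges in distribution to $N(0,\Sigma)$, where
\[
\Sigma=\tfrac14\{\Var(\hat U)-b^T\mathcal I^{-1}b\}\le\tfrac14E(V^2),\qquad b=E(\hat US).
\]
If estimated scores satisfy $m^{-1}\sum_i\|\hat S_i-S_i\|^2=o_p(1)$, then $\Sigma$ is consistently estimated by one quarter of the residual mean square from regressing the cross-fitted $\hat U_i$ on $(1,\hat S_i)$.
\end{theorem}

The moment condition is imposed only at $\vartheta_0$, and no derivatives or envelopes of the weights are required. By Theorem \ref{t1}(c), without it no estimator has maximum risk of order $m^{-1/2}$.

\subsection{Confidence Bands}

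Let $\cD$ be any class of designs satisfying II and IV, parametric or not, in which $\bC$ given $(\bL,\bA)$ has a density with respect to a fixed product measure. The density of $\bO$ is then $\mathcal L_D(\bO)$ times a factor free of $D$. Here $\mathcal L_D$ is the conditional density of $(\bA,\bC)$, evaluated at $C_j=X_j$ for $\Delta_j=0$ and integrated over $C_j\ge X_j$ for $\Delta_j=1$.

Fix a confidence level $1-\eta\ge0.9$. Put $x=\log(2/\eta)$ and $s=x/m$, and suppose $m\ge x$. Set aside two pilot samples of $k=\lceil m/(3\sqrt x)\rceil$ groups each, leaving a main sample of $M=m-2k\ge m/3$ groups.
\begin{itemize}
\item[i)] From the first pilot sample, obtain any estimate $\tilde D\in\cD$. Let $\tilde V$ be its total balanced weight, and let $\tE$ denote expectation when the design is replaced by $\tilde D$.
\item[ii)] From the second, choose $\lambda\in(0,s^{1/4}/4]$ to minimize $[k^{-1}\sum_i\tE\{\kappa(\lambda\tilde V)\mid\bL_i\}+s]/(2\lambda)$.
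\item[iii)] In the main sample, compute $\hat U_i(u)$ under $\tilde D$, together with
\begin{align*}
e_i^\pm(u)&=\tE\{g(\lambda\tilde V)\mid\bO_i\}\pm\lambda\hat U_i(u),&
c_i&=\tE\{g(\lambda\tilde V)-1\mid\bL_i\},\\
\Lambda&=\sup_{D'\in\cD}\sum_i\log\frac{\mathcal L_{D'}(\bO_i)}{\mathcal L_{\tilde D}(\bO_i)},&
d_i&=\tfrac12\tE\{\log g(\lambda\tilde V)\mid\bO_i\}.
\end{align*}
\item[iv)] With $\beta=(1-2\lambda)^{-1}+x^{-1}$, report the band $\check\psi(u)\pm H$, where
\[
\check\psi(u)=\frac{q_0}2+\frac1{4\lambda M}\sum_i\log\frac{e_i^+(u)}{e_i^-(u)},\qquad
H=\frac{\big[\sum_i(\beta c_i-d_i)+x+\log x+10+\Lambda\big]_+}{2\lambda M}.
\]
\end{itemize}
The statistic $\Lambda$ accounts for estimation of the weights. It is assumed measurable, it vanishes when the design is known, and the band is the whole line if it is infinite. Let $\epsilon$ be the $L_2$ distance between the root densities of $(\bL,\bA,\bC)$ under $\tilde D$ and under the true design $D$.

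\begin{theorem}\label{t3}
\begin{itemize}
\item[(a)] If $D\in\cD$, then $\Pr\{|\check\psi(u)-\psi(u)|\le H\text{ for all }u\le t\}\ge1-\eta$.
\item[(b)] Let $m$, $\eta$, $\cD$ and the true law vary along any sequence with $D\in\cD$, $Q$ bounded away from zero, and
\begin{equation}\label{fit}
\epsilon^2=O_p(1/k),\qquad\Lambda=O_p(m/k).
\end{equation}
Then, with $\rho$ evaluated at the true design,
\[
H\le\rho(x/m)\big[1+O_p\{x^{-1/6}+(x/m)^{1/4}\}\big].
\]
\item[(c)] Consider any interval for $\psi(t)$ with coverage at least $1-\eta$ over $\cP$. For each $\sigma\in(0,1)$ there is a law in $\cP$ under which its half-length is at least $\sigma\rho(x/m)$ with probability at least $1-4e^{-(1-\sigma)^2x}$. There is also a law under which its half-length is at least $\rho(x/m)/4$ with probability at least $1/5$.
\end{itemize}
\end{theorem}

Under (\ref{fit}) the width is therefore of optimal order at every fixed level. When $x\to\infty$ and $x/m\to0$, its constant is also optimal. In that limit the band for the whole curve, with estimated weights, is as narrow as the minimax interval at time $t$ with known weights.

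Condition (\ref{fit}) is the usual behavior of a parametric likelihood. It holds if the pilot estimate is $\sqrt k$-consistent, the Kullback--Leibler divergence from $D_{\vartheta_0}$ to $D_\vartheta$ is locally $O(\|\vartheta-\vartheta_0\|^2)$, and the likelihood ratio statistic at $\vartheta_0$ is $O_p(1)$. Indeed, the divergence bounds $\epsilon^2$. Given $\tilde D$, the log likelihood ratio of $D$ to $\tilde D$ has mean at most $M$ times the divergence, and its negative part has mean at most one.

\subsection{Individual Independent Censoring}

Suppose now that only I, II, III and IV hold. Let $\cP^c$ contain all such laws with a given covariate law, propensity score and marginal censoring distributions $G_j$. For an independent Uniform$(0,1)$ variable $\omega$, define
\[
W^c=\sum_j\frac{|q_j(\bA)|I\{\omega\le G_j(t)\}}{\Pr(\bA\mid\bL)G_j(t)},\qquad
\hat U^c=\sum_j\frac{q_j(\bA)}{\Pr(\bA\mid\bL)}\left\{\frac{\Delta_jI(X_j\le t)}{G_j(X_j)}-\frac{I(T_j>t,C_j\ge t)}{G_j(t)}\right\}.
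\]
The variable $\hat U^c$ is observed, and is a centered version of the IPCW summand. Let $\rho^c$ be $\rho$ with $W^c$ in place of $V$.

Define the \emph{thinned data} as follows. In each group, select one individual with probability proportional to $|q_j(\bA)|$, arbitrarily if all are zero, and censor the others at time zero.

\begin{theorem}\label{t4}
\begin{itemize}
\item[(a)] Theorem \ref{t1} at time $t$ and Theorem \ref{t3}(c) hold with $(\cP,V,\rho,\hat U)$ replaced by $(\cP^c,W^c,\rho^c,\hat U^c)$.
\item[(b)] Theorems \ref{t2} and \ref{t3}(a,b) apply to the thinned data without III$^*$. If $G_j(t)\le\Gamma G_l(t)$ whenever $q_j(\bA)q_l(\bA)\ne0$, then the thinned design has $\rho(s)\le\Gamma^{1/2}\rho^c(s)$.
\end{itemize}
\end{theorem}

Thus individual censoring weights, after centering, are minimax when only individual assumptions are made. The gain from balancing comes from the joint censoring model.

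\section{Examples}

\subsection{Comparison with Earlier Estimators}

Take $\psi=\mu(t,\alpha)$ and continuous censoring times. Let $Y$ be a fair random sign, independent of everything else. Suppose all members of a group fail at $t$ if $Y=1$, and at $t+1$ otherwise. With known nuisance functions, the summand of Chakladar et al.\ is then $W(1+Y)/2$, and that of Lee et al.\ is $(1+WY)/2$. Both estimators therefore have maximum variance at least $E(W^2)/(4m)$.

Suppose the censoring times are exchangeable given $(\bL,\bA)$. Then (\ref{qp}) has the solution
\[
w_j=\frac{\pi(\bA,\alpha)}{\Pr(\bA\mid\bL)}\cdot\frac{I(j\in R)}{|R|\Pr(R\ne\emptyset\mid\bL,\bA)},
\]
because these weights are unbiased, equal within $R$, and have constant total over nonempty $R$. If $n$ is fixed and censoring is independent of $(\bL,\bA)$, it follows that
\[
\frac{E(W^2)}{E(V^2)}=\frac{E(|R|^2)\Pr(R\ne\emptyset)}{(E|R|)^2}.
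\]
For a Gamma frailty with mean one, variance $\nu$ and cumulative baseline hazard $y$ at time $t$, this ratio tends to $\{(1+\nu y)^2/(1+2\nu y)\}^{1/\nu}$ as $n\to\infty$. The limit is unbounded in $y$. It is about $1.56$ at the values $\nu=1.25$ and $y=1.5$ used in the simulations of Chakladar et al.

If instead $|R|=n$ with probability $1/(n+1)$ and $|R|=1$ otherwise, the ratio is $(n+1)^2/(4n)$. Now let $n$ be random with $E(n)=\infty$, and let treatment be randomized at coverage $\alpha$. Then $V=1$ and $E(W^2)=\infty$. The proposed estimator has variance at most $1/(4m)$, while both earlier estimators can have infinite variance.

\subsection{A Design without a Polynomial Rate}

Positivity and correct parametric models do not imply $E(V^2)<\infty$. In the simulation design of Chakladar et al., the log odds of treatment is $0.2727-0.0387L_{1j}+0.2179L_{2j}$ plus a Normal random effect, with $L_{1j}\le10$ and $L_{2j}$ lognormal. Hence $\Pr(\bA=\mathbf 0\mid\bL)$ is at most a constant times $\exp(-0.2179L_{21})$.

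For $\psi=\mu(t,\alpha)$, apply Lemma \ref{dual} below with $h=\frac12I\{\bA=\mathbf0,\ \Pr(\bA=\mathbf0\mid\bL)\le1/m\}$. This gives
\[
\rho(1/m)\ge\tfrac14(1-\alpha)^n\Pr\{\Pr(\bA=\mathbf0\mid\bL)\le1/m\}\ge\exp\{-K(\log\log m)^2\}
\]
for a constant $K$ and all large $m$. So at this design no estimator has maximum risk $O(m^{-c})$ for any $c>0$. The cause is a rare tail of the covariate distribution, so the bound is compatible with their favorable results at $m\le500$. The coverage guarantee of Theorem \ref{t3} still applies.

\section{Discussion}

The difficulty of estimating vaccine effects under partial interference and censoring is determined by the distribution of one variable, the total balanced weight $V$. Its second moment gives the exact minimax variance, and the function $\rho$ gives the attainable precision whether or not that moment is finite.

The results have limits. Optimality is in the minimax sense at each design, and an augmented estimator may do better at a particular outcome law. The design model must contain the truth, so the multiple robustness of Lee et al.\ is not obtained. The band is conservative at conventional levels, where Wald intervals will usually be shorter if Theorem \ref{t2} applies. The model with Assumption III and a known joint censoring law lies between $\cP$ and $\cP^c$, and its exact constant is not determined here. Finally, (\ref{qp}) has exponentially many variables, so large groups without exchangeable censoring will require numerical approximations. No simulations or data analyses were carried out.

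\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Aronow, P. M. and Lopatto, P. (2026). Minimax unbiased estimation for finite populations with bounded outcomes. arXiv:2605.20572.
\item Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.
\item Chakladar, S., Hudgens, M. G., Halloran, M. E., Clemens, J. D., Ali, M. and Emch, M. E. (2019). Inverse probability weighted estimators of vaccine effects accommodating partial interference and censoring. arXiv:1910.03536.
\item Chen, J. Y., Valiant, G. and Valiant, P. (2020). Worst-case analysis for randomly collected data. \emph{NeurIPS}. arXiv:1911.03605.
\item Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 633--667.
\item Fang, X. and Li, F. (2026). Doubly robust win statistics for hierarchical survival endpoints in individual- and cluster-randomized trials. arXiv:2611.05853.
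\item Fang, X., Zhao, D. and Li, F. (2026). Doubly robust estimation of while-alive estimands in individually-randomized and cluster-randomized trials. arXiv:2608.15969.
\item Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.} 5, 186--196.
\item Hajek, B. (1990). Performance of global load balancing by local adjustment. \emph{IEEE Trans. Inform. Theory} 36, 1398--1414.
\item Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 263--265.
\item Huang, A., Leqi, L., Lipton, Z. C. and Azizzadenesheli, K. (2021). Off-policy risk assessment in contextual bandits. arXiv:2104.08977.
\item Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} 103, 832--842.
\item Hultberg, B., Zachariah, D. and Ribeiro, A. H. (2026). Anytime valid confidence bands for distribution functions. arXiv:2610.36149.
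\item Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} 37, 2278--2300.
\item Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.
\item Lee, C., Zeng, D., Emch, M., Clemens, J. D. and Hudgens, M. G. (2024). Nonparametric causal survival analysis with clustered interference. arXiv:2409.13190.
\item Ma, C., Zhu, B., Jiao, J. and Wainwright, M. J. (2022). Minimax off-policy evaluation for multi-armed bandits. \emph{IEEE Trans. Inform. Theory} 68. arXiv:2101.07781.
\item Meilijson, I. and N\'adas, A. (1979). Convex majorization with an application to the length of critical paths. \emph{J. Appl. Probab.} 16, 671--677.
\item Park, C. and Kang, H. (2022). Efficient semiparametric estimation of network treatment effects under partial interference. \emph{Biometrika} 109, 1015--1031.
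\item Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. \emph{Ann. Statist.} 14, 1139--1151.
\item Sobel, M. E. (2006). What do randomized studies of housing mobility demonstrate? \emph{J. Amer. Statist. Assoc.} 101, 1398--1407.
\item Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2012). On causal inference in the presence of interference. \emph{Stat. Methods Med. Res.} 21, 55--75.
\item Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci.} 117, 16880--16890.
\item Waudby-Smith, I., Wu, L., Ramdas, A., Karampatziakis, N. and Mineiro, P. (2022). Anytime-valid off-policy inference for contextual bandits. arXiv:2210.10768.
\end{list}}

\section*{Appendix A. Preliminary Lemmas}

\begin{lemma}\label{bal}
\begin{itemize}
\item[(a)] There are $v_j=v_j(\bL,\bA)\ge0$ such that $V=\max_{j\in R}v_j$ almost surely, with $\max\emptyset=0$. This formula is used to define $V$ on patterns of probability zero.
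\item[(b)] Let $V'$ be the total of unbiased weights for a design $D'$, with the same covariate law. For every nondecreasing $f\ge0$,
\[
E_D\{Vf(V)\}=E\sum_{\ba,j}|q_j(\ba)|f\{v_j(\bL,\ba)\}\le E_{D'}\{V'f(V)\}.
\]
\item[(c)] The chosen solution of (\ref{qp}) is continuous in $p=(p_r)$ on the set where the minimum is finite. In particular, the weights are measurable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y_r=\sum_{j\in r}z_{jr}$. Put $v_j=\min\{y_r/p_r:r\ni j,\ p_r>0\}$ if $q_j(\ba)\ne0$, and $v_j=0$ otherwise. If $z_{jr}>0$, then $y_r/p_r=v_j$. Otherwise, moving a small part of $z_{jr}$ to a pattern attaining $v_j$ would reduce the objective. So for $p_r>0$ we have $y_r/p_r\ge v_j$ for all $j\in r$, with equality for some $j$ if $y_r>0$.

(b) By the preceding argument, $w_j>0$ implies $v_j=V$. Hence $Vf(V)=\sum_jw_jf(v_j)$, and (\ref{unb}) gives the equality. By (\ref{unb}) for $D'$, the middle term also equals $E_{D'}\sum_jw_j'f(v_j)$. Finally, $w_j'>0$ implies $j\in R$, so that $v_j\le V$.

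(c) The feasible set is a compact polytope free of $p$. The objective $\Phi(y,p)=\sum_ry_r^2/p_r$ is jointly lower semicontinuous, and strictly convex in $y$ where finite. Thus the optimal $y(p)$ is unique. If $p'\to p$, then $\Phi\{y(p'),p'\}\le\Phi\{y(p),p'\}\to\Phi\{y(p),p\}$, so every limit point of $y(p')$ equals $y(p)$. By Hoffman (1952), nonempty solution sets of a fixed system of linear inequalities are Lipschitz in the right-hand side, in the Hausdorff metric. So the set of feasible $z$ with totals $y(p)$ is continuous in $p$, and so is its point of least norm.
\end{proof}

Let $\phi(h)=-\frac12\log(1-h^2)=\sum_{l\ge1}h^{2l}/(2l)$. Using $g^2-g=y^2$, differentiation gives
\begin{equation}\label{fen}
\kappa(y)=\max_{0\le h<1}\{yh-\phi(h)\},\quad\text{attained at }h=y/g(y),\text{ where }\phi(h)=\tfrac12\log g(y).
\end{equation}
We will use $\phi(ah)\le a^2\phi(h)$ for $0\le a\le1$, together with
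\begin{equation}\label{elem}
y<g(y)\le1+y,\qquad \tfrac12\log^2g\le g-1\le2\kappa,\qquad \tfrac13\min(y,y^2)\le\kappa(y)\le\min(y,y^2/2).
\end{equation}
The lower bound on $\kappa$ follows by taking $h=\min(y,1)/2$ in (\ref{fen}).

\begin{lemma}\label{dual}
If a random variable $h\in[0,1)$ has $E\phi(h)\le s$, then $E(Vh)\le2\rho(s)$. Both are equalities for some $h=h(V)$, where $h(\cdot)$ is nondecreasing and $h(0)=0$. Consequently:
\begin{itemize}
\item[(i)] $\rho(a^2s)\ge a\rho(s)$ for $0<a\le1$;
\item[(ii)] $\rho(s)\ge Q\sqrt s/3$ for $s\le1$;
\item[(iii)] $\rho(s)^2/s\to E(V^2)/2$ as $s\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{fen}), $\lambda E(Vh)\le E\kappa(\lambda V)+s$ for every $\lambda$. The function $\frac12E\log g(\lambda V)$ increases continuously from $0$ to $\infty$. Choose $\lambda$ at which it equals $s$; then $h(v)=\lambda v/g(\lambda v)$ gives equality. For (i), use $ah$. For (ii), use the constant $h=(1-e^{-2s})^{1/2}$. For (iii), the upper bound follows from $\kappa(y)\le y^2/2$. For the lower bound, take $h$ proportional to $V\wedge B$ with $E\phi(h)=s$, let $s\to0$, and then let $B\to\infty$.
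\end{proof}

The next lemma constructs the least favorable model.

\begin{lemma}\label{lf}
Let $h:[0,\infty)\to[0,1]$ be nondecreasing with $h(0)=0$. There are laws $P_\sigma\in\cP$, $|\sigma|\le1$, with estimands
\[
\psi_\sigma=q_0/2+\sigma E\{Vh(V)\}/2,
\]
and an enlarged observation that determines $\bO$ and has likelihood ratio
\[
dP_\sigma/dP_0=1+\sigma h(V)Y^*.
\]
Under $P_0$, $Y^*$ is a fair sign independent of $V$.
\end{lemma}

\begin{proof}
For each $(\bL,\ba)$, order the individuals so that $v_1\ge\dots\ge v_n$, and put $h_j=h(v_j)$. Let $Y_1$ be a random sign with mean $\sigma h_1$. Let $Y_{j+1}=Y_j\xi_j$, where the $\xi_j$ are further independent signs with means $h_{j+1}/h_j\in[0,1]$. Then $E(Y_j)=\sigma h_j$. Set $T_j(\ba)=t$ if $Y_j=\sgn q_j(\ba)$, and $T_j(\ba)=t+1$ otherwise. The formula for $\psi_\sigma$ follows from Lemma \ref{bal}(b).

Individuals outside $R$ are censored before time $t$, so $(\bL,\bA,\bC,(Y_j)_{j\in R})$ determines $\bO$. Let $Y^*=Y_j$ for the first $j\in R$, and let $Y^*$ be an independent fair sign if $R$ is empty. By Lemma \ref{bal}(a), its mean given $(\bL,\bA,\bC)$ is $\sigma h(V)$. The transitions of the chain do not involve $\sigma$, so neither does the conditional law of the later signs given $Y^*$. This gives the likelihood ratio.
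\end{proof}

\section*{Appendix B. Proof of Theorem \ref{t1}}

Unbiasedness follows from (\ref{unb}). Since $|U|\le V$, we have $\Var(\hat U)\le E(V^2)$, which gives the upper bounds in (a) and (b).

For the lower bounds, use Lemma \ref{lf} with $h(v)=\min(v/B,1)$, and write $h=h(V)$. Then $\{E(Vh)\}^2/E(h^2)\ge E(V\wedge B)^2$. If $\tilde\psi$ is unbiased, the Cauchy--Schwarz inequality applied to its covariance with the likelihood ratio gives
\[
\Var_0(\tilde\psi)\ge\frac{\sigma^2\{E(Vh)\}^2/4}{\{1+\sigma^2E(h^2)\}^m-1}.
\]
Let $\sigma\to0$ and then $B\to\infty$ to obtain (a).

The Fisher information per group is $E\{h^2/(1-\sigma^2h^2)\}$. The van Trees inequality with the squared cosine prior on $[-\sigma_0,\sigma_0]$, $\sigma_0<1$, gives for every estimator
\[
\sup_{\cP}E(\tilde\psi-\psi)^2\ge\frac{\{E(Vh)\}^2/4}{mE(h^2)/(1-\sigma_0^2)+\pi^2/\sigma_0^2}.
\]
Multiply by $m$, and let $m\to\infty$, $\sigma_0\to0$ and $B\to\infty$ in turn. This proves (b).

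For (c), let $K=E\kappa(\lambda V)$. Use Jensen's inequality to replace $\hat U$ by $U$, and split $U$ according to whether $\lambda V\le1$. By (\ref{elem}),
\[
2E|\hat\psi-\psi|\le\left[\frac{E\{V^2I(\lambda V\le1)\}}m\right]^{1/2}+2E\{VI(\lambda V>1)\}
\le\frac{\sqrt{3K/m}+6K}\lambda\le\frac{7(K+1/m)}\lambda .
\]
Minimizing over $\lambda$ gives the upper bound. For the lower bound, take the optimal $h$ of Lemma \ref{dual} at $s=1/m$. Then $\psi_1-\psi_0=\rho(1/m)$, and the Kullback--Leibler divergence from $P_0^m$ to $P_1^m$ is $mE\phi(h)=1$. By Pinsker's inequality their total variation distance is at most $2^{-1/2}$. The average of the two risks is therefore at least $\rho(1/m)(1-2^{-1/2})/2\ge\rho(1/m)/7$. The last assertion follows from Lemma \ref{dual}(iii). \qed

\section*{Appendix C. Proof of Theorem \ref{t2}}

First consider a deterministic sequence $\vartheta_m=\vartheta_0+h_m/\sqrt m$ with $h_m$ bounded. A subscript $m$ refers to $\vartheta_m$, and quantities without it refer to $\vartheta_0$. Let $p_m$ and $p$ be densities of $(\bL,\bA,\bC,\bT(\cdot))$, with $L_2$ norms $\|\cdot\|_m$ and $\|\cdot\|$. The distance $\epsilon_m$ between their square roots is $O(m^{-1/2})$, and the product laws are mutually contiguous. The triangle inequality gives
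\begin{equation}\label{hel}
\big|\,\|f\|-\|f\|_m\big|\le\epsilon_m\sup|f|.
\end{equation}
The pattern probabilities converge in probability. Hence, by Lemma \ref{bal}(c), $U_m\to U$ and $V_m\to V$ in probability.

\emph{Step 1: tails of the weights.} Fix $K$, and let
\[
f(v)=(v\wedge\sqrt m)I(v>K),\qquad a_m=E_m\{V_mf(V_m)\}<\infty.
\]
Lemma \ref{bal}(b), the Cauchy--Schwarz inequality and (\ref{hel}) give
\[
a_m\le E\{Vf(V_m)\}\le\|VI(V_m>K)\|\,(a_m^{1/2}+\sqrt m\,\epsilon_m).
\]
Since $E(V^2)<\infty$ and $V_m$ is tight, $\lim_{K\to\infty}\limsup_ma_m=0$. For fixed $\delta\in(0,1)$ and large $m$ we have $\sqrt mE_m\{V_mI(V_m>\delta\sqrt m)\}\le a_m/\delta$, so the left side tends to zero. Hence there is $B_m\to\infty$ with $B_m=o(\sqrt m)$ and
\begin{equation}\label{tail}
E_m\{V_mI(V_m>B_m)\}=o(m^{-1/2}).
\end{equation}
Put $U_m'=U_mI(V_m\le B_m)$. By (\ref{hel}), $\|U_m'I(V_m>K)\|\le a_m^{1/2}+o(1)$. Together with convergence in probability, this gives $\|U_m'-U\|\to0$.

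\emph{Step 2: conditioning on the data.} Let $\hat U_m'=E_m(U_m'\mid\bO)$. For bounded $\xi$, Jensen's inequality and two uses of (\ref{hel}) give
\[
\|\hat U_m'-E_m(\xi\mid\bO)\|\le\|U_m'-\xi\|+o(1).
\]
Also $E|E_m(\xi\mid\bO)-E(\xi\mid\bO)|\le2\sup|\xi|\int|p_m-p|\to0$, and by boundedness this convergence holds in $L_2$. Letting $\xi$ approximate $U$ shows that $\|\hat U_m'-\hat U\|\to0$.

\emph{Step 3: expansion.} By (\ref{tail}), $E_m\hat U_m'=\theta+o(m^{-1/2})$. Write
\[
p_m-p=2\sqrt p(\sqrt{p_m}-\sqrt p)+(\sqrt{p_m}-\sqrt p)^2
\]
and integrate against $\sqrt m\,\hat U_m'$. The second term contributes at most $\sqrt mB_m\epsilon_m^2=o(1)$. By differentiability in quadratic mean and Step 2, the first contributes $b^Th_m+o(1)$. Thus $\sqrt m(E\hat U_m'-\theta)=-b^Th_m+o(1)$.

Next, (\ref{tail}) and Markov's inequality give
\begin{equation}\label{rem}
m^{-1/2}\sum_i|\hat U_{m,i}-\hat U'_{m,i}|=o_p(1)
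\end{equation}
under $\vartheta_m$, and by contiguity under $\vartheta_0$. Chebyshev's inequality and Step 2 now yield
\[
m^{-1/2}\sum_i(\hat U_{m,i}-\theta)=m^{-1/2}\sum_i(\hat U_i-\theta)-b^Th_m+o_p(1).
\]
This holds for every bounded sequence $h_m$, and therefore for tight random $h_m$ independent of the sample. Apply it to each half, and substitute the expansion of the maximum likelihood estimator from the other half. Then
\[
\sqrt m(\hat\psi_{\rm cf}-\psi)=\frac1{2\sqrt m}\sum_i(\hat U_i-\theta-b^T\mathcal I^{-1}S_i)+o_p(1),
\]
and the central limit theorem applies. Finally, Step 2 and (\ref{rem}) give $m^{-1}\sum_i(\hat U_{m,i}-\hat U_i)^2=o_p(1)$. So all the sample moments in the stated regression are consistent. \qed

\section*{Appendix D. Proof of Theorem \ref{t3}}

The following maximal inequality gives uniformity in time without a factor $\log m$.

\begin{lemma}\label{max}
Let $f(u)=b_0+\sum_{j=1}^nb_j\chi_j(u)$ be a random function on $[0,t]$. Here $b_0>0$, $b_j\ge0$, and each $\chi_j(u)$ is $I(u\ge t_j)$ or $I(u<t_j)$ for a random $t_j\le\infty$. Put $\tau=\sum_{j\ge1}b_j$. Suppose $E(b_0+\tau)<\infty$ and $Ef(u)\ge1/5$ for all $u$. Then, for i.i.d.\ copies $f_1,\dots,f_M$,
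\[
E\sup_u\prod_{i=1}^M\frac{f_i(u)}{Ef(u)}\le10(1+125M\nu),\qquad\nu=E\frac{\tau^2}{b_0+\tau}.
\]
\end{lemma}

\begin{proof}
The function $N(u)=E\{\tau(b_0+\tau)^{-1}\sum_{j\ge1}b_jI(t_j\le u)\}$ is nondecreasing and at most $\nu$. Partition $[0,t]$ into the at most $1+125M\nu$ intervals on which $\lfloor125MN(u)\rfloor$ is constant. It suffices to prove the bound $10$ on one such interval $J$.

Let $\tau_J$ be the sum of the $b_j$ for which $\chi_j$ is not constant on $J$. Put
\[
F=b_0+\sum_{j\ge1}b_j\sup_J\chi_j,\qquad\delta=\tau_J/F,\qquad y(u)=1-f(u)/F\in[0,\delta].
\]
Then $\delta\le\tau_J/(b_0+\tau_J)\le\tau/(b_0+\tau)$, so $E(\tau_J\delta)\le1/(125M)$. Let $E^*$ denote expectation after tilting each copy by $F/EF$. Since $EF\ge1/5$, we get $E^*\delta^2\le1/(25M)$ and $E^*y(u)\le1/5$. By $1+z\le e^z$ and symmetrization with independent fair signs $\varepsilon_i$,
\begin{align*}
E\sup_J\prod_i\frac{f_i}{Ef}=E^*\sup_J\prod_i\frac{1-y_i}{1-E^*y}
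&\le E^*\exp\Big\{\tfrac54\sup_J\Big[\sum_i(E^*y-y_i)\Big]_+\Big\}\\
&\le E^*\exp\Big\{\tfrac52\sup_J\Big[\sum_i\varepsilon_iy_i\Big]_+\Big\}.
\end{align*}
Condition on the $f_i$. Each $y_i$ is $\delta_i$ times a convex combination of monotone indicators. By Jensen's inequality it suffices to treat one indicator for each $i$. The supremum is then at most the sum of the maxima of two independent symmetric random walks, one for the increasing indicators and one for the decreasing ones. L\'evy's inequality bounds the expectation over the signs by $4\exp\{(25/8)\sum_i\delta_i^2\}$. Since $\delta\le1$, $E^*e^{25\delta^2/8}\le1+22E^*\delta^2$. The result is at most $4e^{22/25}<10$.
\end{proof}

\emph{Proof of (a).} Condition on the pilot samples. Since $e^{-\Lambda}\le\prod_i\mathcal L_{\tilde D}(\bO_i)/\mathcal L_D(\bO_i)$, every nonnegative function $\Xi$ of the main sample satisfies
\begin{equation}\label{com}
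E(\Xi e^{-\Lambda})\le\tE\,\Xi .
\end{equation}
The covariate law and outcome law, and hence $\theta(u)$, are the same on both sides.

Fix a sign, and let $f(u)=e^\pm(u)\exp(-\beta c)$ and $\gamma=Ec$. Write $\theta_L=\tE\{\hat U(u)\mid\bL\}$, which has mean $\theta(u)$. Then $|\lambda\theta_L|\le2\lambda\le1/2$, $0\le c\le2\lambda$ and $\beta\le3$. Also
\[
\tE\{f(u)\mid\bL\}=(1+c\pm\lambda\theta_L)e^{-\beta c}.
\]
This is at least $(1/2+c)e^{-3c}\ge1/5$. It is at most $(1\pm\lambda\theta_L)e^{-c/x}\le1\pm\lambda\theta_L-c/(3x)$. Hence
\[
1/5\le\tE f(u)\le\exp\{\pm\lambda\theta(u)-\gamma/(3x)\}.
\]
Let $\hat g=\tE\{g(\lambda\tilde V)\mid\bO\}$ and $\hat V=\tE(\tilde V\mid\bO)$. Then $f$ has the form in Lemma \ref{max}, with $b_0=e^{-\beta c}(\hat g-\lambda\hat V)$ and $b_j=2\lambda e^{-\beta c}\hat w_j$. By the conditional Cauchy--Schwarz inequality and $y^2/g(y)=g(y)-1$, we have $\nu\le4\tE(\lambda^2\hat V^2/\hat g)\le4\gamma$. Therefore
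\[
\tE\sup_u\prod_i\{f_i(u)e^{\mp\lambda\theta(u)}\}\le10(1+500M\gamma)e^{-M\gamma/(3x)}\le15000x\le e^{10}x.
\]
By (\ref{com}) and Markov's inequality, with probability at least $1-2e^{-x}=1-\eta$,
\begin{equation}\label{two}
\sum_i\{\log e_i^\pm(u)-\beta c_i\}\mp M\lambda\theta(u)\le x+\log x+10+\Lambda
\end{equation}
for both signs and all $u$. With $g=g(\lambda\tilde V)$ we have $(g+\lambda U)(g-\lambda U)\ge g^2-\lambda^2\tilde V^2=g$. Jensen's inequality then gives $\frac12\log(e_i^+e_i^-)\ge d_i$, that is, $\log e_i^\pm\ge d_i\pm\frac12\log(e_i^+/e_i^-)$. Substitute this in (\ref{two}) and divide by $2\lambda M$.

\medskip
\emph{Proof of (b).} Put $K=\tE\kappa(\lambda\tilde V)=\gamma-\tE d$ and $N=\beta c-d\le3/2$. By (\ref{elem}), $\gamma\le2K$ and $\tE d^2\le\gamma/2$. Thus
\[
\tE N\le K(1+8\lambda+2/x),\qquad\tE N^2\le9E(c^2)+\tE d^2\le10K.
\]
Let $a=x^{-1/4}$. Since $e^z\le1+z+z^2$ for $z\le3/2$, we get $\log\tE e^{aN}\le aK(1+8\lambda+2/x+10a)$. By (\ref{com}) and Markov's inequality,
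\[
\sum_iN_i\le MK(1+8\lambda+2/x+10a)+\{\Lambda+O_p(1)\}/a.
\]
Now $\Lambda=O_p(\sqrt x)$, $m/M=1+O(x^{-1/2})$ and $\lambda\le s^{1/4}/4$. It follows that
\begin{equation}\label{w1}
H\le\frac{K+s}{2\lambda}\{1+O_p(x^{-1/4}+s^{1/4})\}.
\end{equation}

Next consider the choice of $\lambda$. The function $\lambda\mapsto\tE\{\kappa(\lambda\tilde V)\mid\bL\}/(2\lambda)$ is continuous and nondecreasing, with values in $[0,1]$. Its average over the second pilot sample is therefore the conditional expectation of an empirical distribution function. By the Dvoretzky--Kiefer--Wolfowitz and Jensen inequalities, it is uniformly within $O_p(k^{-1/2})$ of its mean. By monotonicity, the restriction $\lambda\le s^{1/4}/4$ increases the infimum by at most $2s^{3/4}$. Writing $\tilde\rho$ for $\rho$ at $\tilde D$, we obtain
\begin{equation}\label{w2}
\frac{K+s}{2\lambda}\le\tilde\rho(s)+\sqrt s\,O_p(s^{1/4}+x^{-1/4}).
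\end{equation}

It remains to compare $\tilde\rho$ with $\rho$; they agree if $\epsilon=0$. Otherwise put $\zeta=\epsilon/\sqrt s$, $\delta=\max(\zeta^{2/3},\zeta)$ and $\sigma=1/(1+\delta)$. Then
\[
\zeta^2\phi(\sigma)\le\frac{\min(\delta^3,\delta^2)}{2\delta(2+\delta)}\le\frac{\delta^2}{(1+\delta)^2}=(1-\sigma)^2.
\]
Let $h=h(\tilde V)$ be optimal in Lemma \ref{dual} for $\tilde D$. As in (\ref{hel}),
\[
\{E\phi(\sigma h)\}^{1/2}\le\{\tE\phi(\sigma h)\}^{1/2}+\epsilon\phi(\sigma)^{1/2}\le\sigma\sqrt s+(1-\sigma)\sqrt s=\sqrt s .
\]
By Lemmas \ref{bal}(b) and \ref{dual}, $2\sigma\tilde\rho(s)=\sigma\tE(\tilde Vh)\le E(V\sigma h)\le2\rho(s)$. Thus $\tilde\rho(s)\le(1+\delta)\rho(s)$, and $\delta=O_p(x^{-1/6})$ by (\ref{fit}). Combine this with (\ref{w1}), (\ref{w2}) and Lemma \ref{dual}(ii).

\medskip
\emph{Proof of (c).} Apply Lemma \ref{lf} with the optimal $h$ of Lemma \ref{dual} at a value $s'>0$, so that $\psi_{\pm\sigma}=q_0/2\pm\sigma\rho(s')$. Put $a=(1-\sigma)/\sigma$. The coefficient of $z^{2l}$ in $(1+z)^{-a}$ is
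\[
\frac a{2l}\prod_{i=1}^{2l-1}(1+a/i)\le\frac{a\sigma^{1-2l}}{2l}.
\]
Hence $E_0(1\pm\sigma hY^*)^{-a}\le1+(1-\sigma)E\phi(h)\le e^{(1-\sigma)s'}$. H\"older's inequality gives, for any event $\mathcal E$,
\[
P_0^m(\mathcal E)\le P_{\pm\sigma}^m(\mathcal E)^{1-\sigma}\exp\{\sigma(1-\sigma)ms'\}.
\]
So under $P_0$ the interval contains both $\psi_\sigma$ and $\psi_{-\sigma}$, except with probability at most $2\eta^{1-\sigma}e^{\sigma(1-\sigma)ms'}$. For $s'=x/m$ this is at most $4e^{-(1-\sigma)^2x}$. For $\sigma=1/2$ and $s'=x/(4m)$ it equals $2\eta^{1/2}(2/\eta)^{1/16}<4/5$, and $\sigma\rho(s')\ge\rho(x/m)/4$ by Lemma \ref{dual}(i). \qed

\section*{Appendix E. Proof of Theorem \ref{t4}}

\emph{Upper bounds in (a).} Form a random set $R'$ as follows. Include $j$ if $T_j>t$ and $C_j\ge t$. If $\Delta_j=1$ and $X_j\le t$, include $j$ with probability $G_j(t)/G_j(X_j)$. Exclude $j$ otherwise. By III, $\Pr(j\in R'\mid\bL,\bA,T_j)=G_j(t)$. Hence
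\[
U'=\sum_{j\in R'}\frac{|q_j(\bA)|Z_j(t)}{\Pr(\bA\mid\bL)G_j(t)}
\]
has mean $\theta$, and $E(U'\mid\bO)=\hat U^c$. Let $W'\ge|U'|$ be the same sum without the factors $Z_j(t)$. Given $(\bL,\bA)$, the summands of $W'$ and $W^c$ have the same marginal laws. Among sums with given marginals, the comonotone sum maximizes the expectation of every convex function (Meilijson and N\'adas 1979). Thus $E(W')^2\le E(W^c)^2$ and $E\kappa(\lambda W')\le E\kappa(\lambda W^c)$, and the upper bounds of Appendix B apply.

\emph{Lower bounds in (a).} It suffices to prove Lemma \ref{lf} for $\cP^c$ and $W^c$. For each $(\bL,\ba)$, draw $\omega$ and put $R=\{j:\omega\le G_j(t)\}$. Draw the $C_j$ independently from their marginal laws, conditioned on $C_j\ge t$ for $j\in R$ and on $C_j<t$ otherwise. Draw a sign $Y^*$ with mean $\sigma h(W^c)$, and put $Y_j=Y^*$ for $j\in R$. For $j\notin R$, let $Y_j$ be an independent sign with mean $\sigma E\{h(W^c)\mid\bL,\ba,j\in R\}$, interpreted as zero if $G_j(t)=0$. Define $T_j(\ba)$ from $Y_j$ as in Lemma \ref{lf}. Finally, draw $\bA$ given $\bL$, and keep the censoring vector for $\ba=\bA$.

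Given $(\bL,\bA)$, the sign $Y_j$ is independent of $I(j\in R)$, and hence of $C_j$. So the law belongs to $\cP^c$. Also $\theta=E(W^cY^*)=\sigma E\{W^ch(W^c)\}$. The vector $(\bL,\bA,\bC,Y^*)$ determines $\bO$ and has likelihood ratio $1+\sigma h(W^c)Y^*$, as required.

\emph{Proof of (b).} Under III, the conditional law of the thinned data given $(\bL,\bA)$ depends only on the marginal laws of the $T_j$ and $C_j$. It is therefore the same as under III$^*$, and the earlier theorems apply. If $J$ is the selected individual, the total balanced weight is $V=bI(C_J\ge t)/G_J(t)$, where $b=\sum_j|q_j(\bA)|/\Pr(\bA\mid\bL)$.

Suppose $b>0$, and let $\bar G=\max\{G_j(t):q_j(\bA)\ne0\}$. Given $(\bL,\bA)$, the variable $W^c$ has mean $b$ and is positive with probability $\bar G$. Since $\kappa(y)/y$ is nondecreasing, and by Jensen's inequality,
\[
E\{\kappa(\lambda V)\mid\bL,\bA\}\le\frac{\bar G}\Gamma\,\kappa\Big(\frac{\Gamma\lambda b}{\bar G}\Big)\le\frac1\Gamma E\{\kappa(\Gamma\lambda W^c)\mid\bL,\bA\}.
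\]
Both sides vanish if $b=0$. Therefore $\rho(s)\le\rho^c(\Gamma s)\le\Gamma^{1/2}\rho^c(s)$ by Lemma \ref{dual}(i). \qed

\end{document}
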